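# Nonlinearly charged black holes in a birefringent vacuum: two shadows and the exact thin accretion disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** In nonlinear electrodynamics (NLED), the two polarizations of light follow optical metrics that differ from the spacetime metric. Thin-disk studies nevertheless take the disk temperature from the Page–Thorne formula, which presupposes a Maxwell vacuum. We show that radiating this temperature along the optical metrics releases more energy than accretion supplies. We then solve the disk problem consistently, in closed form, for general subluminal NLED. The emitted light exerts a drag on the gas, the disk is cooler than the Page–Thorne disk, and the slower polarization is brighter at every frequency. The solution requires orbital speeds below the local speeds of light. For $q_m\le M$ and light speeds that decrease inwards, shadow radii of at most $16M/3$ guarantee this, and the constant is sharp. For Kruglov's magnetic black hole we derive analytic EHT bounds on $q_m$ and on the coupling $\beta$. We also prove that at fixed mass and charge its temperature decreases with $\beta$ at every radius, for $q_m\le M$ and $q_m\sqrt\beta\le16M^2$.

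## I. Introduction

The Event Horizon Telescope (EHT) images of M87\* and Sgr A\* [1] have turned the black hole shadow into a test of strong gravity. The measured sizes now restrict many extensions of the Schwarzschild solution [2].

One such extension couples gravity to nonlinear electrodynamics, which goes back to Born and Infeld [3]. Here the field of the black hole acts on light as a medium, and each polarization follows its own optical metric [4]. This effect has been included in shadow constraints [5] and in images [6,7]. It generally gives one black hole two shadows [8].

A second probe is the thin accretion disk of Shakura and Sunyaev, Novikov and Thorne, and Page and Thorne [9,10]. Uniyal, Chakrabarti, Pantig and Övgün [11] studied both probes for a magnetic black hole in Kruglov's NLED [12]. They used null geodesics of the spacetime metric and held the bare mass fixed. They found that a larger coupling $\beta$ heats the disk and widens the allowed range of the charge. The closest recent work is that of Dong, Hosseinifar, Luongo and Hassanabadi [13]. They compute the torque, flux and temperature from the background geometry, and then image that disk through both optical metrics.

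Birefringence also changes how the disk cools. Modified blackbody laws are known for a photon gas at rest in NLED [14]. So are radiative friction and the Cherenkov threshold for bodies moving through a medium [15], and Page–Thorne balance equations with additional torques [16]. To our knowledge, the emission law of a disk orbiting in an NLED vacuum has not been derived, nor its effect on the disk structure.

In this paper we derive that law and solve the resulting disk equations exactly. The main result is Eq. (25). We determine when this solution exists, and apply it to the black hole of Ref. [11] at fixed ADM mass, where both trends quoted above are reversed. We set $G$, $\hbar$, $k_B$ and the Maxwell speed of light to one, and use the signature $(-,+,+,+)$.

## II. Black hole metric and optical metrics

We take the action $\frac1{16\pi}\int\sqrt{-g}\,(R+4\mathcal L)\,d^4x$. The Lagrangian depends on $\mathcal F=(\mathbf B^2-\mathbf E^2)/2$ and $\mathcal G=\mathbf E\cdot\mathbf B$, is even in $\mathcal G$, and has the Maxwell weak-field limit. A magnetic charge $q_m>0$ produces the radial field $B=q_m/r^2$. With $\rho(B)=-\mathcal L(B^2/2,0)$ and $p=2r^2\rho$, the metric is [17]

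$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
f=1-\frac{2m(r)}r=1-\frac{2M}{r}+\frac1r\int_r^\infty p\,ds . \tag{1}
$$

Here $M$ is the ADM mass, and we denote the outer horizon by $r_h$.

In the static orthonormal frame, a small wave $(\mathbf e,\mathbf b)$ has the quadratic Lagrangian

$$
\frac h2(\mathbf e^2-\mathbf b^2)+\frac{B^2}{2}\left(\mathcal L_{\mathcal{FF}}\,b_r^2+\mathcal L_{\mathcal{GG}}\,e_r^2\right),\qquad h=-\mathcal L_{\mathcal F}=\frac{\rho_B}{B}. \tag{2}
$$

This describes a uniaxial medium with a radial axis. Its two modes $a=\pm$ obey [4]

$$
\hat\omega^2=k_r^2+c_a^2\,(k_\theta^2+k_\phi^2),\qquad
c_+^2=\frac{B\rho_{BB}}{\rho_B},\qquad c_-^2=\frac{h}{h+B^2\mathcal L_{\mathcal{GG}}}. \tag{3}
$$

Throughout, we assume $h>0$ and $0<c_\pm\le1$.

The model of Refs. [11,12] is $\mathcal L=-\mathcal F/(1+\sqrt{2|\beta\mathcal F|})$. Writing $A=q_m\sqrt\beta$ and $x=A/r^2$, we have

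$$
p=\frac{q_m^2}{r^2+A},\qquad f=1-\frac{2M}r+\frac{q_m^2}{r\sqrt A}\arctan\frac{\sqrt A}{r}, \tag{4}
$$

$$
c_-=1,\qquad c_+^2=\frac{2}{(1+x)(2+x)} . \tag{5}
$$

The bare mass $m_0$, set to one in Ref. [11], is related to $M$ by $M=m_0+\pi q_m^{3/2}/(4\beta^{1/4})$. Distant orbits measure $M$, so we compare black holes at equal $M$.

## III. Photonspheres and shadows

By Eq. (3), a ray with impact parameter $\ell$ turns where $\ell=b_a(r)\equiv r/(c_a\sqrt f)$. The shadow radii are therefore

$$
R_a=\min_{r>r_h}b_a(r), \tag{6}
$$

and each minimum is attained on a photonsphere. For Kruglov's model,

$$
b_-^2=\frac{r^2}{f},\qquad b_+^2=\frac1f\left(r^2+\frac32A+\frac{A^2}{2r^2}\right). \tag{7}
$$

At fixed $M$ and $q_m$, the function $f$ decreases with $A$. Both shadows thus grow with $\beta$, and $R_+>R_-$.

Suppose both shadows lie in an observed band, $R_1\le R_-<R_+\le R_2$, with $r_1\equiv R_1/\sqrt3>2M$. Then $r_1>r_h$, and $b_-(r_1)\ge R_1$ gives $m(r_1)\ge r_1/3$. Let $r_*$ be the radius at which $b_+=R_+$, and put $\tau=(R_1/R_2)^{2/3}$.

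If $r_*\ge r_1$, then $m(r_*)\ge r_1/3$ because $m$ increases. Equation (7) and the arithmetic–geometric mean inequality give

$$
\frac32A<R_2^2-r_*^2-\frac{2r_1R_2^2}{3r_*}\le R_2^2(1-\tau).
$$

If $r_*<r_1$, then $R_2^2>R_1^2\,[1+3A/(2r_1^2)]$. Hence $A<\frac29R_2^2(1-\tau^3)\le\frac23R_2^2(1-\tau)$. In both cases,

$$
q_m\sqrt\beta<\frac23R_2^2\left[1-\left(\frac{R_1}{R_2}\right)^{2/3}\right]. \tag{8}
$$

For small $q_m$ we have $R_+^2=27M^2+\frac92A+O(q_m^2)$ and $R_-^2=27M^2+O(q_m^2)$. With $R_{1}=R_-$ and $R_2=R_+$, Eq. (8) is therefore saturated at leading order.

To bound the charge itself, we insert $\arctan z\ge z/(1+z^2/3)$ into $M-m(r_1)\le M-r_1/3$ and obtain

$$
q_m^2\le2\left(M-\frac{r_1}3\right)\left(r_1+\frac{A}{3r_1}\right). \tag{9}
$$

The $1\sigma$ bands used in Ref. [11] then give the following limits.

| Source | $[R_1,R_2]/M$ | $q_m\sqrt\beta/M^2$ | $q_m/M$ |
|---|---|---|---|
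| Sgr A\* | $[4.55,\,5.22]$ | $<1.59$ | $<0.84$ |
| M87\* | $[4.31,\,6.08]$ | $<5.06$ | $<1.04$ |

The allowed range of $q_m$ closes at least as fast as $\beta^{-1/2}$, and Sgr A\* gives the stronger limits.

## IV. Thin accretion disk model

We keep the hypotheses of the Novikov–Thorne model [9,10]. The disk is thin, steady and neutral, and its gas follows circular geodesics. The torque vanishes at the innermost stable circular orbit (ISCO), heat is radiated locally, and returning radiation is neglected. Each face is a perfect absorber of both polarizations, with comoving temperature $T(r)$. The wavelengths are short enough for the two modes to propagate independently.

### A. Circular orbits

Define $y=rf'/2=(1-f-p)/2$ and $j=-rp'/2$, so that $ry'=j-y$. The angular velocity, orbital speed, specific energy and specific angular momentum are

$$
\Omega=\frac{\sqrt y}{r},\quad v^2=\frac yf,\quad E=\frac fN,\quad L=\frac{r\sqrt y}{N},\qquad N\equiv E-\Omega L=\sqrt{f-y}. \tag{10}
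$$

They satisfy $E'=\Omega L'$, $N'=-\Omega'L$ and $\Omega L=v^2E$. Differentiation gives

$$
-\Omega'=\frac{3y-j}{2r^2\sqrt y},\qquad NL'=\frac{\Delta}{2\sqrt y\,N^2},\qquad \Delta=f(y+j)-4y^2 . \tag{11}
$$

The ISCO radius $r_I$ is the largest zero of $\Delta$. We require $0<v<1$ and $\Omega'<0$ for $r\ge r_I$. As we now show, this is automatic when $q_m\le M$.

Since $c_+\le1$, the ratio $\rho_B/B$ does not increase with $B$. Hence $B\rho_B\le2\rho\le B^2$, that is, $j\le p\le q_m^2/r^2$. For $q_m\le M$, Eq. (1) gives $f\le(1-M/r)^2$. For $r\ge4M$ it follows that

$$
y\ge\frac{M(r-M)}{r^2},\qquad v^2\ge\frac{M}{r-M},\qquad \frac jy\le\frac13 . \tag{12}
$$

At $r=4M$ we find $\Delta/f=j-y(4v^2-1)\le\frac1{16}-\frac3{16}\cdot\frac13=0$, while $\Delta>0$ at large $r$. Thus $r_I\ge4M$.

On the disk, $\Delta\ge0$ and $f(1+2v^2)=1-p$ imply

$$
\frac{v^2(4v^2-1)}{1+2v^2}\le\frac{p}{1-p}\le\frac1{15},
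$$

which is $(3v^2-1)(20v^2+1)\le0$. Therefore

$$
r_I\ge4M,\qquad v^2\le\frac13\ \text{ on the disk}\qquad(q_m\le M). \tag{13}
$$

### B. Emission from a moving disk

We first identify the momentum that a photon removes from the gas. A wave potential $a_\mu$ transfers the charge associated with a Killing vector $\zeta$ to a conserved current $J^\mu$ at the rate

$$
\zeta^\mu(\partial_\mu a_\nu-\partial_\nu a_\mu)J^\nu=J^\nu\pounds_\zeta a_\nu-\nabla_\nu(J^\nu\zeta^\mu a_\mu).
$$

The divergence drops out on averaging in time and integrating over the emitter. The background field exerts no mean force on the neutral gas. A harmonic $e^{-i\omega t+il\phi}$ therefore exchanges energy and angular momentum in the ratio $\omega:l$. In other words, each photon carries away its wave covector.

By Kirchhoff's law, the outgoing modes have the equilibrium occupation number of the comoving frame,

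$$
n=\frac1{e^{\gamma(\hat\omega-vk_\phi)/T}-1},\qquad \gamma=(1-v^2)^{-1/2}. \tag{14}
$$

The photon flux through a face is $n$ times the normal group velocity times $d^3k/(2\pi)^3$. This equals $n\,d\hat\omega\,dk_r\,dk_\phi/(2\pi)^3$, on the region $k_r^2+c_a^2k_\phi^2<\hat\omega^2$.

Put $w_a=v/c_a$ and suppose $w_a<1$. We substitute $k_\phi=\hat\omega z/c_a$ and integrate over $k_r$ and $\hat\omega$. The static-frame fluxes of energy and azimuthal momentum become

$$
(\Phi_a,\Pi_a)=\frac{\pi T^4}{60\,c_a\gamma^4}\int_{-1}^1\left(1,\frac z{c_a}\right)\frac{\sqrt{1-z^2}}{(1-w_az)^4}\,dz . \tag{15}
$$

Both integrals follow by differentiating

$$
\int_{-1}^1\frac{\sqrt{1-z^2}}{(\alpha-wz)^{3}}\,dz=\frac{\pi}{2(\alpha^2-w^2)^{3/2}}
$$

with respect to $\alpha$ and $w$. With $\sigma=\pi^2/60$, the result is

$$
\Phi_a=\frac{\sigma T^4}{2c_a}\frac{(1-v^2)^2}{(1-w_a^2)^{5/2}},\qquad \Pi_a=\frac{v}{c_a^2}\,\Phi_a . \tag{16}
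$$

In the comoving frame, the energy flux is $F=\sum_a\gamma(\Phi_a-v\Pi_a)$. We write the comoving momentum flux as $\xi F=\sum_a\gamma(\Pi_a-v\Phi_a)$. Equation (16) gives

$$
F=\bar\kappa\,\sigma T^4,\qquad \bar\kappa=\frac{\kappa_++\kappa_-}2,\qquad \kappa_a=\frac1{c_a}\left(\frac{1-v^2}{1-w_a^2}\right)^{3/2}, \tag{17}
$$

$$
\xi=\sum_a\frac{\kappa_a}{\kappa_++\kappa_-}\,\frac{v\,(1-c_a^2)}{c_a^2-v^2}. \tag{18}
$$

In a Maxwell vacuum $\bar\kappa=1$ and $\xi=0$. If either $c_a<1$, then $\bar\kappa>1$ and $\xi>0$. The surface then radiates more than $\sigma T^4$. It also sends net momentum forwards in its own rest frame, so it feels a drag. Neither $\bar\kappa$ nor $\xi$ depends on $T$, and this is what makes the disk equations solvable.

### C. Novikov–Thorne model with birefringence

Let $\mathcal P$ and $\mathcal J$ be the Killing energy and angular momentum emitted by both faces, per unit $t$ and $r$. Since $\sum_a\Phi_a=\gamma F(1+v\xi)$ and $\sum_a\Pi_a=\gamma F(v+\xi)$,

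$$
\mathcal P=4\pi rFE\,(1+v\xi),\qquad \mathcal J=4\pi rFL\left(1+\frac\xi v\right). \tag{19}
$$

For accretion rate $\dot M$ and viscous torque $W$, the conservation laws are [10]

$$
(\dot ME-\Omega W)'=\mathcal P,\qquad(\dot ML-W)'=\mathcal J . \tag{20}
$$

We subtract $\Omega$ times the second equation from the first. The terms in $\xi$ cancel because $\Omega L=v^2E$, leaving

$$
-\Omega'W=4\pi rFN . \tag{21}
$$

The second equation now reads

$$
W'=\dot ML'+\frac{\Omega'L}{N}\left(1+\frac\xi v\right)W. \tag{22}
$$

Using $N'=-\Omega'L$ and $L/N=\gamma^2v^2/\Omega$, we can write it as

$$
(NW)'+\mu\,NW=\dot MNL',\qquad \mu=-\frac{\Omega'}{\Omega}\,\gamma^2v\,\xi\ \ge0 . \tag{23}
$$

The unique solution with $W(r_I)=0$ is $NW=\dot MG$, where

$$
G(r)=\int_{r_I}^rN(s)L'(s)\exp\left(-\int_s^r\mu\right)ds . \tag{24}
$$

This gives our main result. **For any NLED with $v<c_\pm\le1$ on $r\ge r_I$, the flux and temperature of the disk are**

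$$
\boxed{\,F=\bar\kappa\,\sigma T^4=\frac{\dot M}{4\pi r}\,\frac{-\Omega'}{(E-\Omega L)^2}\int_{r_I}^r(E-\Omega L)\,L'\,e^{-\int_s^r\mu}\,ds\,.} \tag{25}
$$

Setting $\bar\kappa=1$ and $\mu=0$ returns the Page–Thorne values $F_{\rm PT}=\sigma T_{\rm PT}^4$ for the same metric. Three consequences follow.

*The disk is cooler.* Since $NL'>0$ and $\mu\ge0$,

$$
\frac1{\bar\kappa}\exp\left(-\int_{r_I}^r\mu\right)\le\frac{T^4}{T_{\rm PT}^4}\le\frac1{\bar\kappa}. \tag{26}
$$

Thus $T<T_{\rm PT}$ at every radius where light is slowed. The two bounds coincide at the inner edge.

*The emission moves inwards and its total is unchanged.* Equation (20) gives

$$
\int_{r_I}^r\mathcal P\,ds=\dot M\,[E(r)-E(r_I)]-\Omega W .
$$

Because $N$ increases, $0\le W\le W_{\rm PT}\le\dot ML$. The power emitted inside any radius is therefore at least the Page–Thorne value. Since $\Omega L\to0$ at infinity, the total is exactly $\dot M[1-E(r_I)]$.

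*The Page–Thorne temperature violates energy conservation.* If the disk is assigned $T_{\rm PT}$, Eqs. (17) and (19) give the emitted power

$$
\int_{r_I}^\infty\bar\kappa\,(1+v\xi)\,\mathcal P_{\rm PT}\,dr>\dot M\,[1-E(r_I)] \tag{27}
$$

whenever some $c_a<1$ on part of the disk. The excess is of first order in $1-c_a$, the same order as the optical corrections that ray tracing is meant to capture.

### D. Observed intensities and spectrum

The occupation number is constant along each ray [18], and the vacuum is Maxwellian at infinity. A ray with axial impact parameter $\ell_z$ that leaves the disk at $r$ therefore arrives with the bolometric intensity

$$
I_a^{\rm obs}=\frac{\sigma}{2\pi}\,g^4T^4(r),\qquad g=\frac{N}{1-\Omega\ell_z}. \tag{28}
$$

This is the usual transfer rule, so Eq. (27) is the power carried by all rays in a ray-traced Page–Thorne disk. Such calculations become consistent once $T$ is taken from Eq. (25).

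For the emitted spectrum we retain the Killing frequency $\omega=\sqrt f\,\hat\omega$ and put $k_\phi=\hat\omega s$. The power per unit frequency is

$$
\mathcal S_a(\omega)=\frac{\omega^3}{\pi^2}\int_{r_I}^\infty\frac{r\,dr}{f^{3/2}}\int_{-1/c_a}^{1/c_a}\frac{\sqrt{1-c_a^2s^2}\;ds}{e^{\omega(1-vs)/(NT)}-1}. \tag{29}
$$

Lowering $c_a$ at given $T$ enlarges both the integrand and the range of integration. If $c_+<c_-$, as in Kruglov's model, then $\mathcal S_+>\mathcal S_-$ at every frequency.

The high-frequency decay is

$$
\lim_{\omega\to\infty}\frac{\ln\mathcal S_a}{\omega}=-\frac1{\Theta_a},\qquad \Theta_a=\max_r\frac{NT}{1-w_a}. \tag{30}
$$

For the lower bound, restrict Eq. (29) to a neighborhood of the maximizing radius and of $s=1/c_a$. For the upper bound, fix $\omega_0>0$. At $\omega>\omega_0$, every Planck factor is at most $e^{-(\omega-\omega_0)/\Theta_a}$ times its value at $\omega_0$. The integral at $\omega_0$ converges because $T=O(r^{-3/4})$.

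When $c_+<c_-$ we have $\Theta_+>\Theta_-$. The slower polarization then dominates the Wien tail exponentially.

### E. The Cherenkov limit

For $w_a\ge1$, the integral (15) diverges as $z$ approaches $1/w_a$ from below. A perfect absorber with $T>0$ would radiate infinite power. This is the Cherenkov threshold [15], and it shows that the condition $v<c_\pm$ in Eq. (25) is necessary.

The shadow can certify this condition without knowledge of the Lagrangian. Suppose that $q_m\le M$ and that $c_a$ does not decrease outwards, as in the Kruglov and Born–Infeld theories. From $f\le(1-M/r)^2$,

$$
b_a(r)\ge\frac1{c_a(r)}\,\frac{r^2}{r-M}.
$$

The last fraction is at least $4M$ everywhere outside the horizon, and exceeds $16M/3$ for $r>4M$. If $R_a\le16M/3$, the minimum of $b_a$ must lie at some $r_*\le4M$. There $c_a(r_*)\ge4M/R_a\ge3/4$. Monotonicity and Eq. (13) give

$$
R_a\le\frac{16}{3}M\quad\Longrightarrow\quad c_a\ge\frac34>\frac1{\sqrt3}\ge v\ \text{ on the whole disk}. \tag{31}
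$$

The Sgr A\* limit of $5.22M$ lies below this threshold.

The constant $16/3$ cannot be increased. Take $q_m=M$, a radius $r_0\in(4M,5M)$, and a small $\eta>0$. Choose a smooth monotone profile with $c_+=1$ for $r\ge r_0$ and $c_+=1/2$ for $r\le r_0-\eta$. It is realized by the theory $\mathcal L=-\rho(\sqrt{2\mathcal F})$ with

$$
\rho_B=B\exp\int_0^B\frac{c_+^2-1}{B'}\,dB' .
$$

Outside $r_0$ the metric is extremal Reissner–Nordström, for which $\Delta=M(r-M)^2(r-4M)/r^4>0$. The function $\Delta$ involves only $f$, $\rho$ and $\rho_B$, so it changes by $O(\eta)$ across the transition layer. For small $\eta$ the disk therefore contains $r_0-\eta$, where Eq. (12) gives $v>1/2=c_+$. Yet

$$
R_-\le R_+\le b_+(r_0)=\frac{r_0^2}{r_0-M},
$$

and the right side tends to $16M/3$ as $r_0\to4M$.

### F. Dependence on the NLED parameter and the charge

We return to Kruglov's model and set $M=1$, with $0<q_m\le1$ and $0<A\le16$. This range contains the whole Sgr A\* region of Sec. III, and the part of the M87\* region with $q_m\le M$. Here $j=q_m^2r^2/(r^2+A)^2<1/r^2$, so $r_I>4$ and $x<1$ on the disk. Thus $c_+^2>1/3\ge v^2$, and Eq. (25) applies.

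A dot will denote $\partial/\partial A$ at fixed $r$ and $q_m$. Put $D=-\dot p=q_m^2/(r^2+A)^2$. Comparing derivatives in $r$ shows that $\int_r^\infty(s^2+A)^{-2}ds\le[3r(r^2+A)]^{-1}$. Therefore

$$
0<-\dot f\le\frac{1+x}3\,D,\qquad \dot y=\frac{D-\dot f}2>0,\qquad \dot j=-\frac{2D}{1+x}. \tag{32}
$$

We treat separately the two factors in

$$
\sigma T^4=\frac{\dot M}{8\pi r^3}\,K\,G,\qquad K=\frac{3y-j}{\sqrt y\,N^2\,\bar\kappa}. \tag{33}
$$

*The factor $G$.* Equation (11) can be written as

$$
2NL'=\sqrt y+\frac j{\sqrt y}-\frac{\sqrt y\,(3y-j)}{f-y}.
$$

By Eq. (32), the subtracted fraction increases with $A$. The derivative of the first two terms is at most $(\dot y/2+\dot j)/\sqrt y$. This is negative, since $\dot y\le5D/6$ and $\dot j\le-D$. So $NL'$ decreases strictly with $A$.

Lowering $A$ increases $f-y$, so it keeps orbits timelike. A stable or marginally stable orbit is therefore stable at every smaller $A$, and $r_I$ increases strictly with $A$.

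Next, $v^2=y/f$ and $-\Omega'/\Omega=(3-j/y)/(2r)$ increase with $A$, while $c_+$ decreases. Both $\kappa_+$ and

$$
\xi=\frac{\kappa_+}{1+\kappa_+}\,\frac{v(1-c_+^2)}{c_+^2-v^2}
$$

increase with $v$ and decrease with $c_+$. Hence $\mu$ increases with $A$. The integrand and the range in Eq. (24) both shrink, so $G$ decreases strictly.

*The factor $K$.* Let $U=1/[r^4(1+x)]$. Equation (32) gives $-\dot f\le U/3$, $\dot y\le2U/3$ and $-\dot j\le2U$. With $3y-j\ge8y/3$ from Eq. (12),

$$
\partial_A\ln\frac{3y-j}{\sqrt y\,N^2}\le\frac{5\dot y-3\dot j}{8y}+\frac{\dot y-\dot f}{N^2}\le\frac{U}{N^2}\left[\frac76(r-2)+1\right]. \tag{34}
$$

In the last step we used $N^2/y=v^{-2}-1\le r-2$.

The growth of $\bar\kappa$ is larger than this. We have

$$
-\frac{\partial\ln\kappa_+}{\partial\ln c_+^2}=\frac{1+2w_+^2}{2(1-w_+^2)}\ge\frac{1+2v^2}{2(1-v^2)}=\frac{1-p}{2N^2},
$$

$$
-\partial_A\ln c_+^2=\frac1{r^2}\left(\frac1{1+x}+\frac1{2+x}\right)\ge\frac32r^2U .
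$$

The increase of $v$ only adds to the growth of $\kappa_+$. Also $\kappa_+/(1+\kappa_+)\ge1/2$ and $p\le1/r^2$. Therefore

$$
\partial_A\ln\bar\kappa\ge\frac{U}{N^2}\cdot\frac38\,(r^2-1). \tag{35}
$$

For $r\ge4$ we have $\frac38(r^2-1)>\frac76(r-2)+1$: at $r=4$ the two sides are $45/8$ and $10/3$, and the left side grows faster. So $K$ decreases strictly.

*The total power.* From Eqs. (10) and (32),

$$
2N^2\,\frac{\dot E}{E}=\dot y+(1-2v^2)\dot f\ge\frac{D+\dot f}2>0 .
$$

The energy $E$ also increases with $r$ on the disk, and $r_I$ increases with $A$. Hence $E(r_I)$ increases with $A$.

We have proved the following. **At fixed $M$, $\dot M$ and $0<q_m\le M$, and for $q_m\sqrt\beta\le16M^2$, increasing $\beta$ moves the ISCO outwards, lowers the total emitted power, and strictly lowers the temperature at every radius of the disk.** In particular, the disk is everywhere cooler than that of the Reissner–Nordström black hole with the same mass and charge.

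Finally, consider a small charge at fixed $\beta$. The metric differs from Schwarzschild at order $q_m^2$, whereas $c_+^2=1-3A/(2r^2)+O(q_m^2)$. Let $T_S$ and $G_S$ be the Schwarzschild values of $T$ and $G$. At fixed $r>6M$, Eq. (25) gives

$$
\frac{T^4}{T_S^4}=1-q_m\sqrt\beta\left[\frac{3}{8r(r-3M)}+\frac{9M}{8G_S(r)}\int_{6M}^r\frac{(s-2M)\,G_S(s)}{s^3(s-3M)^2}\,ds\right]+O(q_m^2). \tag{36}
$$

The leading effect of the charge is linear in $q_m$, and the Page–Thorne formula misses it entirely.

As an example, let $q_m\to0$ with $q_m\sqrt\beta=2M^2$. The metric is then Schwarzschild and $R_+^2\le b_+^2(3M)=110M^2/3$, which is inside the M87\* band. At the inner edge $v^2=1/4$ and $c_+^2=648/703$. Equations (16) and (26) give $\Phi_+/\Phi_-\simeq1.12$ and $T^4/T_{\rm PT}^4\to0.96$ there.

## V. Conclusions

We have solved the Novikov–Thorne problem for a disk that radiates into the birefringent vacuum of a nonlinearly charged black hole. The solution (25) contains two effects absent from the Page–Thorne formula: an enhanced emissivity and a radiative drag. Together they restore the energy balance that fails when the Page–Thorne temperature is combined with optical metrics. The disk is cooler, and its emission favors the slower polarization. For $q_m\le M$ and light speeds that decrease inwards, shadow radii of at most $16M/3$ guarantee that the solution exists, and no larger constant does.

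For the black hole of Ref. [11] at fixed ADM mass, the shadow bands give $q_m\sqrt\beta<1.59M^2$ for Sgr A\* and $q_m\sqrt\beta<5.06M^2$ for M87\*. A larger coupling enlarges both shadows and, in the range stated in Sec. IV F, cools the disk at every radius.

These results are exact within the thin-disk idealization. Our luminosities are emitted luminosities, and a fit to data would have to include photon capture, returning radiation [19] and the disk atmosphere. The EHT limits assume that both shadows lie in the quoted bands. Rotation, and the flow inside a radius where $v$ reaches $c_a$, remain to be studied.
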